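# A SHORT PROOF OF THE SPIKE DECOMPOSITION OF THE A.C.I.M. FOR A UNIMODAL MAP OF MISIUREWICZ TYPE.

Claude

*Autonomous unpublished manuscript*

**Abstract.** *A theorem of Ruelle describes the invariant density of a real-analytic Misiurewicz map: when one inverse square root singularity is removed at each point of the critical orbit, a continuous function is left. We prove this using one operator of spectral radius $<1$ and a normal family argument. No tower, Markov partition or mixing assumption is needed, and the function left over is absolutely continuous. We assume that periodic orbits are repelling. The original proof uses this tacitly, and we show that the conclusion is false whenever it fails.*

## 0 Introduction.

Let $f$ be a unimodal map whose critical orbit does not come back near the critical point $c$. The existence of an absolutely continuous invariant probability measure (a.c.i.m.) $\rho(x)\,dx$ goes back to Misiurewicz [9], and to van Strien [12] when nothing is assumed about the Schwarzian derivative. [For early work on the smoothness of $\rho$, see [13]]. Ruelle [10, Theorem 9] found the precise form of $\rho$ for analytic $f$. It consists of explicit *spikes* at the points $f^nc$ and a continuous *background*. Our purpose is to give a simpler proof of this result.

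The proof in [10] builds a horseshoe with a Markov partition and estimates the total length of its gaps of each order. It then introduces a Banach space of families of holomorphic functions, one for each gap, two of them living on Riemann surfaces. The density is obtained from the essential and peripheral spectrum of an operator on this space, and a second spectral argument gives continuity. The closest other result that we know is due to Baladi and Smania [1, Proposition 2.7]. They allow slow recurrence of $c$, assume negative Schwarzian derivative, and prove a spectral gap on a tower, in the line of Young [14] and of Keller and Nowicki [5].

We shall need no spectral theory of the transfer operator $\mathcal L$. Take a smooth cutoff $\chi$ around $c$, and write the invariance of $\rho$ as
$$\rho=\mathcal M\rho+\mathcal L(\chi\rho)\qquad\text{where}\qquad\mathcal Mu=\mathcal L((1-\chi)u)$$
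The operator $\mathcal M$ does not see the critical point, and a short estimate shows that $1-\mathcal M$ is invertible on a space of absolutely continuous functions (Lemma 6). As a result, *any* invariant density which is smooth near $c$ has Ruelle's form (Lemma 7). Such a density is obtained by averaging the iterates $\mathcal L^n1$, which form a normal family near $c$ (Sections 9 and 10).

One hypothesis must be made explicit. The statement in [10] does not require the periodic orbits to be repelling, although the complex domains chosen in its proof exist only in that case. We show that the conclusion itself forces the periodic orbits to be repelling, and that the printed hypotheses do not (Remark 11(b)). Theorem 4 below thus covers every map for which the statement in [10] is true. The two appendices serve only to settle this point.

Several ingredients are borrowed.

- Subtracting the spikes and following them under $\mathcal L$ is Ruelle's idea. So is the use of a leaking transfer operator to control the background (with a sharp hole, in [10, Section 15]).
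- Smooth cutoffs, and the recovery of $\rho$ from one smooth function, appear in [1].
- Lemma 6 is an inequality of the type of Lasota and Yorke [6].
- Bounded distortion of first return maps is classical for Misiurewicz maps (see [8], [3]). So is the passage from univalent inverse branches to an analytic density (see [2]). Step (b) of Lemma 9 is the argument of Denjoy and Schwartz [11].

We prove all of these in the form needed. Apart from standard real and complex analysis, the only results quoted are the two of Section 2.

## 1 Setup.

We consider a real-analytic $f:\mathbf R\to\mathbf R$ and a point $c$ with $f'(c)=0$, $f''(c)<0$. Write $b=fc$, $a=fb$, $b_n=f^nb$. We suppose that $a<c<b$ and $a<fa$, that $f'>0$ on $[a,c)$, and that $f'<0$ on $(c,b]$. Then $f$ maps $I=[a,b]$ onto itself, and we study $f|I$. The Lebesgue measure of a set $E$ is denoted by $|E|$. We may write
$$f=b-\xi^2$$
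where $\xi$ is real-analytic on $I$, $\xi'>0$, and $\xi'(c)=|\frac12f''(c)|^{1/2}$.

Our assumptions involve an interval $V=(v_1,v_2)\subset I$ containing $c$, with $fv_1=fv_2$, and a number $\epsilon>0$.

(i) *The orbits of $v_1,v_2$ never enter $V$.*

(ii) *Every $b_n$ is at distance $\ge\epsilon$ from $V$.*

(iii) *Periodic orbits are repelling: if $f^np=p\in I$ with $n\ge1$, then $|(f^n)'(p)|>1$.*

Let $s_n=-\operatorname{sgn}(f^n)'(b)$. We fix points $w_n\in I$ such that $s_n(w_n-b_n)\ge\epsilon$ and the open interval $W_n$ between $b_n$ and $w_n$ does not meet $V$. Its characteristic function is denoted by $\theta_n$.

[In [10, Theorem 9] there are points $a<u_1<v_1<c<v_2<u_2<b$ with $fv_1=fv_2=u_2$. There is also an invariant set $H\subset[u_1,v_1]\cup[v_2,u_2]$ containing $v_1,v_2,b_2$, and the $b_n$ are at distance $\ge\epsilon$ from $u_1,u_2,v_1,v_2$. This gives (i) and (ii). The points $w_n$ used there are admissible for us: $w_0=u_2$, $w_1=u_1$, and for $n\ge2$, $w_n$ is the endpoint on the side $s_n$ of whichever of $[u_1,v_1]$, $[v_2,u_2]$ contains $b_n$].

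## 2 Hyperbolicity and distortion.

Assumption (iii) enters only through Mañé's theorem ([7], see also [8, Theorem III.5.1]).

*Let $f$ be a $C^2$ map of a compact interval to itself whose periodic orbits are all repelling, and let $U$ be an open set containing the critical points. There are $A\ge1$ and $\alpha\in(0,1)$, depending on $U$, such that*
$$x,fx,\ldots,f^{n-1}x\notin U\quad\Longrightarrow\quad|(f^n)'(x)|^{-1}\le A\alpha^n\tag{1}$$

Let $\Delta(x,\delta)$ be the open disc in $\mathbf C$ with center $x$ and radius $\delta$. Bieberbach's inequality [4, Theorem 2.2] says that *if $h$ is univalent (holomorphic and injective) in $\Delta(x,\delta)$, then $|h''(x)/h'(x)|\le4/\delta$.* Applied to smaller discs, it gives
$$|h''/h'|\le8/\delta\qquad\text{in }\Delta(x,\delta/2)\tag{2}$$
The *distortion* of $h$ on a set is the ratio $\sup|h'|/\inf|h'|$ on that set. Composition of maps will be written as a product.

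## 3 Lemma (pulling back discs).

*(a) Given $\delta>0$, $A\ge1$, $\alpha\in(0,1)$, there is $\delta'>0$ with the following property. For $k=1,\ldots,m$ let $h_k$ be univalent in $\Delta(x_{k-1},\delta)$, with $x_k=h_kx_{k-1}$ and $|(h_k\cdots h_1)'(x_0)|\le A\alpha^k$. Then $h_m\cdots h_1$ is univalent in $\Delta(x_0,\delta')$, with derivative bounded there by $2A\alpha^m$.*

*(b) Given an open interval $U\ni c$, there is $\delta'>0$ with the following property. If $y,\ldots,f^{n-1}y\in I\setminus U$, the local inverse $h$ of $f^n$ sending $f^ny$ to $y$ is univalent in $\Delta(f^ny,\delta')$, and $|h'|\le2A\alpha^n$ there.*

*(c) The set $Z$ of points of $I$ whose orbit never enters $U$ has measure $0$.*

(a) Choose $\delta'$ with $16A\delta'\le(1-\alpha)\delta\log2$, and write $H_j=h_j\cdots h_1$. If the assertion holds for all $j<m$, then $H_j$ maps $\Delta(x_0,\delta')$ into $\Delta(x_j,2A\alpha^j\delta')\subset\Delta(x_j,\delta/2)$. So $H_m$ is defined and univalent, and by (2)
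$$\Big|\frac{H_m'(z)}{H_m'(x_0)}\Big|\le\exp\sum_{j<m}\frac8\delta\,2A\alpha^j\delta'\le2$$

(b) By compactness, the local inverses of $f$ at the points of $I\setminus U$ are univalent in discs of a fixed radius. Now use (1) and (a).

(c) Suppose that $y\in Z$ is a density point of $Z$. Let $J_n$ be the real interval of length $\delta'$ centered at $f^ny$, and $h$ the map given by (b). The intervals $hJ_n$ shrink to $y$, and the distortion of $h$ on $J_n$ is bounded by (2). Also $h(J_n\setminus Z)$ misses $Z$, because $fZ\subset Z$. Hence $|J_n\setminus Z|\to0$. Since $Z$ is closed, it contains an interval $J$ which is a limit of some of the $J_n$. But then (1) gives $|f^nJ|\to\infty$, which is absurd. ∎

## 4 Theorem.

*Under the assumptions of Section 1, $f$ has exactly one a.c.i.m. $\rho(x)\,dx$. Its density is given, in $L^1$ and almost everywhere, by*
$$\rho=\phi+\sum_{n=0}^\infty C_n\psi_n$$
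*where*
$$C_n=\phi(c)\,\Big|\frac12f''(c)\prod_{k=0}^{n-1}f'(b_k)\Big|^{-1/2}\qquad,\qquad\psi_n(x)=\frac{w_n-x}{w_n-b_n}\,|x-b_n|^{-1/2}\,\theta_n(x)$$
*The background $\phi$ is absolutely continuous on $[a,b]$, hence continuous and of bounded variation. It satisfies $\phi(a)=\phi(b)=0$ and $\phi(c)>0$.*

The proof occupies Sections 5 to 10.

## 5 The operator $\mathcal M$ and the space $\mathcal A$.

The transfer operator
$$(\mathcal Lu)(x)=\sum_{y\in I:\,fy=x}\frac{u(y)}{|f'(y)|}$$
is a positive contraction of $L^1(I)$. It preserves integrals, and $\rho(x)\,dx$ is invariant if and only if $\mathcal L\rho=\rho$. Fix a $C^\infty$ function $\chi:I\to[0,1]$ with compact support in $V$, equal to $1$ on an open interval $U\ni c$, and let
$$\mathcal Mu=\mathcal L((1-\chi)u)$$
Let $Z_n=\{x\in I:x,\ldots,f^{n-1}x\notin U\}$. By Lemma 3(c) we have $|Z_n|\to0$. Since $\mathcal M^nu=\mathcal L^n\big(u\prod_{k<n}(1-\chi)\circ f^k\big)$, it follows that
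$$\|\mathcal M^nu\|_{L^1}\le\int_{Z_n}|u|\to0\qquad\text{for every }u\in L^1\tag{3}$$

We denote by $\mathcal A$ the Banach space of absolutely continuous functions on $I$ vanishing at $a$ and $b$, with the norm $\|\phi\|=\int|\phi'|$. Note that $\sup|\phi|\le\|\phi\|$.

## 6 Lemma (the background).

*The operator $\mathcal M$ is bounded on $\mathcal A$, with spectral radius $<1$.*

The function $q=(1-\chi)/f'$ is smooth on $I$ and vanishes on $U$. For $\phi\in\mathcal A$, the function $\mathcal M\phi$ is the sum of two terms. They are obtained by composing $|q|\phi$ with the two inverses of $f$, defined on $[fa,b]$ and $[a,b]$. Each term is absolutely continuous and vanishes at both ends of its interval. Therefore $\mathcal M\phi\in\mathcal A$, and
$$(\mathcal M\phi)'=\mathcal L((q\phi)')=\mathcal N\phi'+\mathcal L(q'\phi)\qquad\text{where}\qquad\mathcal Nu=\mathcal L(qu)$$
By iteration,
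$$(\mathcal M^n\phi)'=\mathcal N^n\phi'+\sum_{k<n}\mathcal N^{n-1-k}\mathcal L(q'\mathcal M^k\phi)$$
Since $\mathcal N^nu=\mathcal L^n(u\prod_{k<n}q\circ f^k)$, the norm of $\mathcal N^n$ on $L^1$ is $\le A\alpha^n$ by (1). Also $\|\mathcal M^k\phi\|_{L^1}\le|Z_k|\,\|\phi\|$ by (3). Thus, on $\mathcal A$,
$$\|\mathcal M^n\|\le A\alpha^n+A\sup|q'|\sum_{k<n}\alpha^{n-1-k}|Z_k|$$
The right-hand side tends to $0$, so that some power of $\mathcal M$ has norm $<1$. ∎

## 7 Lemma (the spikes).

*Let $t_n=|\frac12f''(c)\,(f^n)'(b)|^{-1/2}$ and $S=\sum_{n\ge0}t_n\psi_n$. For each $C^\infty$ function $\gamma$ on $V$, the equation*
$$F=\mathcal MF+\mathcal L(\chi\gamma)\tag{4}$$
*has exactly one solution $F_\gamma$ in $L^1$. We have $F_\gamma-\gamma(c)S\in\mathcal A$, and $F_\gamma\ge0$ if $\gamma\ge0$.*

By (ii) and (1), $t_n$ decreases exponentially. The $\psi_n$ are bounded in $L^1$, so that $S$ converges in $L^1$.

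Say that a function $u$ on $I$ has *profile* $\ell$ at $b_n$ if $u(x)=\ell(x)|x-b_n|^{-1/2}$ when $s_n(x-b_n)>0$, and $u(x)=0$ otherwise. Here $\ell$ is required to be Lipschitz and to vanish at the endpoint of $I$ on the side $s_n$. If $\ell(b_n)=0$, then $u$ is continuous and $|u'(x)|\le\frac32\operatorname{Lip}(\ell)\,|x-b_n|^{-1/2}$, so that $u\in\mathcal A$. The profile of $\psi_n$ takes the value $1$ at $b_n$ and has Lipschitz constant $\le1/\epsilon$. For any profile we have therefore
$$u-\ell(b_n)\psi_n\in\mathcal A\qquad,\qquad\|u-\ell(b_n)\psi_n\|\le3|I|^{1/2}\big(\operatorname{Lip}(\ell)+|\ell(b_n)|/\epsilon\big)\tag{5}$$
We apply this twice.

First let $G=(\chi\gamma/\xi')\circ\xi^{-1}$, extended by $0$ to a smooth function on $\mathbf R$. Since $|f'|=2|\xi|\xi'$, the function $\mathcal L(\chi\gamma)$ has at $b_0=b$ the profile
$$\ell(x)=\tfrac12\big(G(\sigma)+G(-\sigma)\big)\qquad\text{with}\qquad\sigma=\sqrt{b-x}$$
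[Indeed $|\ell'(x)|=|G'(\sigma)-G'(-\sigma)|/(4\sigma)\le\frac12\sup|G''|$, and $\ell=0$ outside $fV$]. As $\ell(b)=\gamma(c)t_0$, we obtain
$$\mathcal L(\chi\gamma)-\gamma(c)t_0\psi_0\in\mathcal A\tag{6}$$

Next, $W_n$ misses $V$, so that $\mathcal M\psi_n=\mathcal L\psi_n$. Moreover $f$ maps $W_n$ diffeomorphically to an interval on the side $s_{n+1}$ of $b_{n+1}$. Thus $\mathcal M\psi_n$ has at $b_{n+1}$ the profile given by
$$\ell(fy)=\frac{w_n-y}{w_n-b_n}\cdot\frac1{|f'(y)|}\cdot\Big|\frac{fy-fb_n}{y-b_n}\Big|^{1/2}\qquad\text{for }y\in W_n$$
and by $0$ beyond $fw_n$. Its Lipschitz constant is bounded independently of $n$. [We have $|w_n-b_n|\ge\epsilon$, the function $|f'|$ is bounded below outside $V$, and the last quotient equals $\int_0^1f'(b_n+t(y-b_n))\,dt$]. Since $\ell(b_{n+1})=|f'(b_n)|^{-1/2}=t_{n+1}/t_n$, it follows from (5) that $t_n\mathcal M\psi_n-t_{n+1}\psi_{n+1}$ is in $\mathcal A$, with norm $O(t_n)$. Summing over $n$ we find
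$$\mathcal MS-S+t_0\psi_0\in\mathcal A\tag{7}$$

By (6) and (7), the function $\eta=\mathcal L(\chi\gamma)-\gamma(c)(1-\mathcal M)S$ belongs to $\mathcal A$. Lemma 6 then provides the solution
$$F_\gamma=\gamma(c)S+(1-\mathcal M)^{-1}\eta$$
Finally, iterating (4) and using (3), we see that any solution in $L^1$ equals $\sum_{k\ge0}\mathcal M^k\mathcal L(\chi\gamma)$. This proves uniqueness and positivity. ∎

## 8 Inverse branches.

It remains to find an invariant density which is smooth on $V$. By (ii), a component of $I\cap f^{-n}V$ contains neither $a$, nor $b$, nor a critical point of $f^n$. It is therefore mapped diffeomorphically onto $V$ by $f^n$. The inverse map $g:V\to I$ will be called a *branch* of *order* $n$. By (i), $gV$ contains neither $v_1$ nor $v_2$, so it is inside $V$ or disjoint from $V$. The same holds for $f^kgV$ when $k<n$.

We call $g$ an *entry* if $f^kgV$ is disjoint from $V$ for $0\le k<n$ (the identity is an entry). We call $g$ a *return* if $n\ge1$, $gV\subset V$, and $fg$ is an entry. Cutting at the visits to $V$, we may write each branch as
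$$g=e\,r_1\cdots r_m\qquad(m\ge0)$$
where $e$ is an entry and the $r_k$ are returns. A product $\omega=r_1\cdots r_m$ is a *word* of *length* $m$, with *letters* $r_k$. Distinct returns have disjoint images. Hence two words have disjoint images unless one is an initial segment of the other.

## 9 Lemma (univalence of the branches).

*There are $B,\delta>0$ and $\beta\in(0,1)$ such that every branch $g=e\,r_1\cdots r_m$ satisfies $|g'|\le B\beta^m$ on $V$, and extends univalently to $\Delta(x,\delta)$ for each $x\in V$.*

(a) *Entries and returns.* By Lemma 3(b) with $U=V$, every entry $e$ is univalent in $\Delta(x,\delta_1)$, with $|e'|\le2A$, if $\delta_1\le\epsilon$ is small enough. Let $r$ be a return of order $n$, and $e=fr$. Then $e$ omits the value $b$ in this disc, for $ez=b$ would give $z=b_{n-1}$, contrary to (ii). Therefore $\xi r$, which is a square root of $b-e$, extends univalently to the disc. Its values stay within $(2A\delta_1)^{1/2}$ of the two points $\pm\xi rx\in\xi V$. Now $\xi^{-1}$ is univalent in a complex neighborhood of the closure of $\xi V$. So, for small $\delta_1$, all returns are univalent in $\Delta(x,\delta_1)$.

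Let $K=8/\delta_1$ and $D=\exp(K|V|)$. By (2), a return has distortion $\le\exp(K|T|)$ on any interval $T\subset V$. In particular $|r'|\le D$.

By (ii), the closure of $rV$ does not contain $c$. Given a finite set $\mathcal F$ of returns, we may thus apply (1) to a neighborhood $U\subset V$ of $c$ missing the $rV$ with $r\in\mathcal F$. With constants depending on $\mathcal F$, we get
$$|\omega'|\le A\alpha^m\qquad\text{for words }\omega\text{ of length }m\text{ with letters in }\mathcal F\tag{8}$$

(b) *For each $\tau>0$, only finitely many words satisfy $|\omega V|\ge\tau$.* There are finitely many such words of each length, and their initial segments have the same property. If the claim fails, König's lemma gives an infinite sequence $r_1,r_2,\ldots$ such that the interval $T^0=\bigcap_mr_1\cdots r_mV$ has length $\ge\tau$. For $0\le k\le m$ write
$$T_m^k=r_{k+1}\cdots r_mV\qquad,\qquad T^k=(r_1\cdots r_k)^{-1}T^0\subset T_m^k$$
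By (8), the sequence contains infinitely many different letters. It is thus not eventually periodic, and the $T^k$ are pairwise disjoint subintervals of $V$.

Take $m$ so large that $|T_m^0\setminus T^0|\le D^{-3}|T^0|$. We show by induction that $|T_m^k|\le2|T^k|$ for $1\le k\le m$. If this holds for the indices below $k$, then $\sum_{j=1}^k|T_m^j|\le2|V|+|V|$. So $r_1\cdots r_k$ has distortion $\le D^3$ on $T_m^k$, and
$$\frac{|T_m^k\setminus T^k|}{|T^k|}\le D^3\,\frac{|T_m^0\setminus T^0|}{|T^0|}\le1$$
Taking $k=m$ we find $|T^m|\ge|V|/2$ for all large $m$. This contradicts disjointness.

(c) *Contraction.* Take $\tau=|V|/(2D^2)$, and let $\mathcal F$ be the finite set of letters occurring in the words of (b). Call $\omega=r_1\cdots r_m$ a *block* if $r_1,\ldots,r_{m-1}\in\mathcal F$ and $r_m\notin\mathcal F$. In a block, none of the words $r_k\cdots r_m$ is an initial segment of another, so their images are disjoint. Hence $\omega$ has distortion $\le D^2$ on $V$. Since $|\omega V|<\tau$, we get $|\omega'|\le\frac12$.

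We also have $|\omega'|\le DA\alpha^{m-1}$ by (8). These two bounds give $\beta\in[\alpha,1)$ such that $|\omega'|\le\beta^m$ for every block of length $m$. Any word is a product of blocks followed by a word with letters in $\mathcal F$. As the entries have uniformly bounded derivatives, $|g'|\le B\beta^m$ for all branches.

(d) By (a) and (c), we may apply Lemma 3(a) to the successive maps $r_m,\ldots,r_1,e$, with constants independent of $g$ and $x$. This gives $\delta$. ∎

## 10 The invariant density.

By Lemma 9 and (2), there is a constant $D_1$ which bounds the distortion of every branch on $V$ and on each disc $\Delta(x,\delta/2)$ with $x\in V$. Let $\rho_n=\mathcal L^n1$. On $V$ we have $\rho_n=\sum_g|g'|$, where the sum is over the branches of order $n$. Their images are disjoint, so that
$$\rho_n\le D_1\sum_g\frac{|gV|}{|V|}\le\frac{D_1|I|}{|V|}=Q\qquad\text{on }V$$
Since $|g'|=\pm g'$, the function $\rho_n$ extends holomorphically to each $\Delta(x,\delta/2)$, where it is bounded by $D_1Q$. On the whole of $I$ we have $\rho_{n+1}=\mathcal M\rho_n+\mathcal L(\chi\rho_n)\le\mathcal M\rho_n+Q\mathcal L\chi$. By induction,
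$$\rho_n\le\mathcal M^n1+QF_1\tag{9}$$
where $F_1\in L^1$ is given by Lemma 7 with $\gamma=1$.

(Existence)

Consider the probability densities $(N|I|)^{-1}\sum_{n<N}\rho_n$. Along a subsequence, the corresponding measures converge weakly to a probability measure $\mu$, which is invariant because $f$ is continuous. By (9) and (3), $\mu\le Q|I|^{-1}F_1\,dx$, so that $\mu$ has a density $\rho$. By Montel's theorem we may suppose that the averages also converge locally uniformly on $V$ to a real-analytic function. Thus $\rho$ is real-analytic on $V$, and $\rho\le D_1\rho(c)$ there.

(Structure)

The equation $\rho=\mathcal L\rho$ is (4) with $\gamma=\rho|V$. By Lemma 7,
$$\rho=\phi+\rho(c)S\qquad\text{with }\phi\in\mathcal A$$
Since $S$ vanishes on $V$, we have $\phi(c)=\rho(c)$, and this is the formula of the theorem. If $\rho(c)$ were $0$, we would have $\gamma=0$ and $\rho=F_0=0$. So $\phi(c)>0$.

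(Uniqueness)

Let $E=f^{-1}E\subset I$ have positive measure. By Lemma 3(c), almost every orbit visits $V$ infinitely often. Choose a density point $y$ of $E$ with this property. By Lemma 9, $y$ lies in arbitrarily short intervals $gV$, and for these
$$\frac{|V\setminus E|}{|V|}\le D_1\,\frac{|gV\setminus E|}{|gV|}\to0$$
So $E$ contains almost all of $V$. This cannot hold for both $E$ and $I\setminus E$, hence $|I\setminus E|=0$. Every a.c.i.m. is therefore ergodic. The mean of two different ones would not be ergodic, so there is only one. Theorem 4 is proved. ∎

## 11 Remarks.

(a) Sections 12 and 13 of [10] choose complex neighborhoods of the gaps of $H$, each of which is mapped over the closure of the next. Following such a chain around a periodic orbit through $V$ and applying Schwarz's lemma, one finds that the orbit is repelling. The other periodic orbits lie in $H$, which is assumed hyperbolic. This is how (iii) enters the original proof. The univalent extensions that we obtain in Lemma 9 are built into that choice of neighborhoods.

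(b) Assumption (iii) cannot be weakened. *Suppose that (i) and (ii) hold, and that (1) holds for $U=V$. If $f$ has an a.c.i.m. whose density is continuous on $V$, then (iii) holds.* This is proved in Appendix A.

The hypotheses printed in [10] do give (1) for $U=V$. [Hyperbolicity is assumed there on $[u_1,v_1]\cup[v_2,u_2]$, and an orbit avoiding $V$ lies in this set after at most two steps]. Also, the spikes vanish on $V$. Under those hypotheses, the conclusion of [10, Theorem 9] is therefore *equivalent* to (iii). Appendix B gives a map which satisfies those hypotheses but not (iii).

(c) The operator constructed in [10] also has a spectral gap, which is used there to study the dependence of $\rho$ on $f$. We have not treated these further questions.

## A Appendix (proof of Remark 11(b)).

Section 8 uses only (i) and (ii), and Lemma 3 remains valid for $U=V$. Almost every orbit thus enters $V$, so that $\rho>0$ on some open interval $T\subset V$.

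We first find a word with image in $T$. If $y\in V$ returns to $V$ infinitely often, let $L(y)$ be the intersection of the $\omega V$ containing $y$. The $L(y)$ are points or intervals, and are disjoint or equal. Only countably many are intervals. By analyticity, $f$ has countably many periodic points. By Poincaré's recurrence theorem we may therefore choose $y\in T$ which is recurrent for every iterate of $f$, not periodic, and not an endpoint of one of these intervals.

If $L(y)$ were an interval, it would contain $f^ny$ for some $n\ge1$, and $f^n$ would map it monotonically into itself. The orbit of $y$ under $f^{2n}$ would be monotone and recurrent, hence constant, which is excluded. So $L(y)=\{y\}$, and $\omega_0V\subset T$ for some word $\omega_0$.

From $\rho=\mathcal L^n\rho$ and continuity we have, everywhere on $V$,
$$\rho\ge\sum_\omega(\rho\circ\omega)\,|\omega'|$$
where the sum is over the words of order $n$. Using $\omega_0$ we see that $\rho>0$ on $V$.

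Let now $f^np=p\in V$. There is a word $\omega$ of order $n$ with $\omega p=p$, and $\xi^{-1}(-\xi\omega)$ is a second word of order $n$. Hence $\rho(p)>\rho(p)|\omega'(p)|$, that is, $|(f^n)'(p)|>1$. Periodic orbits which avoid $V$ are repelling by (1). ∎

## B Appendix (an example with an attracting orbit).

Let $f_0(x)=42-2|x|$ for $|x|\ge6$. Extend $f_0$ to a $C^\infty$ function on $\mathbf R$ such that $xf_0'(x)<0$ for $x\ne0$, and
$$f_0(0)=35\quad,\quad f_0''(0)<0\quad,\quad f_0(2)=31\quad,\quad f_0'(2)=-\tfrac1{10}$$
We have $f_0(-6)=30$, and the orbits
$$0\mapsto35\mapsto-28\mapsto-14\mapsto14\mapsto14$$
$$-18\mapsto6\mapsto30\mapsto-18\qquad,\qquad2\mapsto31\mapsto-20\mapsto2$$
Take a real-analytic $f$ such that $f-f_0$ is small in $C^2(\mathbf R)$, $f'(0)=0$, and $f=f_0$ at the twelve points just named. [Convolve $f_0$ with a narrow Gaussian, then add $P(x)\exp(-x^2)$, where $P$ is an interpolating polynomial with small coefficients].

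Then $f$ is unimodal, with $c=0$, $a=-28$, $b=35$. The hypotheses printed in [10] hold with $u_1=-18$, $u_2=30$, $V=(-6,6)$ and $\epsilon=4$:

- We have $a<u_1<fa<c$, and $u_1$ has period $3$ with multiplier close to $8$.
- We have $|f'|>\frac32$ on $U_1=[-18,-6]$ and $U_2=[6,30]$, which gives hyperbolicity.
- We have $fU_1=U_2$ and $fU_2\supset U_1\cup U_2$, which gives mixing.
- The orbit $\{-14,14\}$ of $fa$ stays in $U_1\cup U_2$, so that $fa\in H$. All $b_n$ are at distance $\ge4$ from $-18,-6,6,30$.

However, the periodic point $2$ has multiplier close to $\frac25$. By Appendix A, $f$ has no a.c.i.m. with a density continuous on $V$. ∎
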